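\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\tlim}{lim^{\ast}}

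\begin{document}
\title[A pointwise spectral radius formula]{A pointwise spectral radius formula and the co-spectral radius of von Neumann subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a pointwise form of the spectral radius formula. For every bounded self-adjoint operator $T$ on $L^2(X)$ and every $f\in L^2(X)$, the sequence $|T^{2n}f(x)|^{1/2n}$ converges for almost every $x$, after omitting a set of times whose reciprocals are summable. A ratio limit theorem holds along the same times. The essential supremum of the limit is the $L^2$ growth rate, and the size of the omitted set is optimal. No positivity or mass transport is assumed. The existence theorems of Ab\'ert, Fr\k{a}czyk and Hayes for the co-spectral radius, for walk growth and for the growth of unimodular trees follow, as does an exact almost sure rate in the ergodic theorem for random walks. We extend the formula to singular values in tracial von Neumann algebras. We also show that the co-spectral radius exists for every inclusion of tracial von Neumann algebras, as a central element of the subalgebra.
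\end{abstract}

\maketitle

\section{Introduction}

Consider the lazy simple random walk $(g_n)$ on a Cayley graph $G$ of an infinite, finitely generated group $\Gamma$. Write $\rho(G)$ for its spectral radius, and $p_{n,C}=\P(g_n\in C)$ for $C\subseteq\Gamma$. Ab\'ert, Fr\k{a}czyk and Hayes \cite{AFH} proved that $p_{n,C}^{1/n}$ converges almost surely when $C$ is a percolation cluster or, more generally, a class of a subrelation of a measure-preserving orbit relation. The limit is the \emph{co-spectral radius} of $C$. Their proof, the 2--3 method, combines path counting with the mass transport principle. It also gives the growth rate of the number of walks in a unimodular random graph, and the growth rate of a unimodular random tree above a threshold \cite{AFHGrowth}.

Path counting needs all contributions to be nonnegative. The authors of \cite{AFH} report that they could not reach such limits through spectral theory, and they propose operator algebras as a further direction. We show that the existence of these limits is a property of all self-adjoint operators, and that it persists in von Neumann algebras.

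Once cancellation is allowed, a few times must be left out. Call $A\subseteq\N$ \emph{thin} if $\sum_{n\in A}1/n<\infty$, and write $\tlim a_n=a$ if $a_n\to a$ along the complement of a thin set. Here is a concrete case. The union of the infinite clusters in supercritical percolation has positive density, so the informative quantity is the signed error in sampling that density.

\begin{thm}\label{thm:perc}
Consider Bernoulli bond percolation on $G$. Let $C_\infty$ be the union of the infinite clusters, and assume that $\theta=\P(1\in C_\infty)$ lies in $(0,1)$. Then almost surely
\[
\tlim_{n\to\infty}|p_{n,C_\infty}-\theta|^{1/n}
=\tlim_{n\to\infty}\frac{p_{n+1,C_\infty}-\theta}{p_{n,C_\infty}-\theta}=\rho(G).
\]
\end{thm}

Only the value of the limit has to do with percolation. Its existence is an instance of our first main result.

\begin{thm}\label{thm:main}
Let $(X,\mu)$ be a $\sigma$-finite measure space, let $T$ be a bounded self-adjoint operator on $L^2(X,\mu)$, and let $f\in L^2(X,\mu)$. Put $\rho_f(x)=\limsup_n|T^{2n}f(x)|^{1/2n}$. For almost every $x$, either $T^{2n}f(x)=0$ for all $n\geq1$, or $\rho_f(x)>0$ and
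\[
\tlim_{n\to\infty}|T^{2n}f(x)|^{1/2n}=\rho_f(x),\qquad
\tlim_{n\to\infty}\frac{T^{2n+2}f(x)}{T^{2n}f(x)}=\rho_f(x)^2 .
\]
Moreover, $\|\rho_f\|_\infty=\lim_n\|T^nf\|_2^{1/n}$.
\end{thm}

The thin set may depend on $x$, and every thin set can occur in it (Example \ref{ex:muntz}). In the situations of \cite{AFH} the terms cannot drop suddenly, and then no times need to be omitted. Odd powers are covered by replacing $f$ with $Tf$. Self-adjointness cannot be removed, even for sampling probabilities on $\Z$ (Example \ref{ex:drift}).

It is well known that a spectral gap gives almost sure exponential upper bounds in ergodic theorems; see \cite{Nevo}. For reversible Markov chains, pointwise geometric ergodicity conversely forces a spectral gap \cite{RR,Bax}. These are statements about upper limits. Theorem \ref{thm:main} supplies the matching lower bound at almost all times. In particular, the maximal error in the ergodic theorem for a symmetric random walk has an exact exponential rate almost everywhere, for every action of every countable group (Corollary \ref{cor:ergodic}).

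We next turn to an inclusion $N\subseteq M$ of von Neumann algebras, where $M$ has a faithful normal tracial state $\tau$. Let $E_N$ be the trace-preserving conditional expectation. Let $\nu$ be a countably supported probability measure on the unitary group of $M$ which is symmetric and \emph{lazy}, meaning that $\nu(1)\geq1/2$. We call $\nu$ \emph{generating} if $M$ is generated by $\supp\nu$ together with a von Neumann subalgebra $A\subseteq N$ that $\supp\nu$ normalizes; $A=\C$ is allowed. The \emph{sampling operators} are
\[
p_n=\sum_u\nu^{*n}(u)\,E_N(u)E_N(u)^*\in N .
\]
For the algebras $L(\cS)\subseteq L(\cR)$ of two equivalence relations, with $A=L^\infty(X)$ and $\nu$ supported on the full group, $p_n(x)$ is the probability that the walk from $x$ lies in $[x]_\cS$ at time $n$. Let $\lambda_N(\nu)$ be the operator $y\mapsto\sum_u\nu(u)uyu^*$ on the $L^2$-space of the basic construction $\ip{M,e_N}$.

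\begin{thm}\label{thm:inclusion}
If $\nu$ is symmetric, lazy and generating, then $p_n^{1/n}$ converges in the strong operator topology to an element $\rho^N$ of the center of $N$, and
\[
\|\rho^N\|=\lim_{n\to\infty}\tau(p_n)^{1/n}=\|\lambda_N(\nu)\|.
\]
In particular, if $N$ is a factor, then $p_n^{1/n}$ converges to the scalar $\|\lambda_N(\nu)\|$.
\end{thm}

So for a subfactor, the trace and the Fuglede--Kadison determinant of $p_n$ decay at the same exponential rate. Cancellation is present here as well: $E_N(uv)$ is the sum of $E_N(u)E_N(v)$ and a second term, and the two can interfere. This is why we do not argue by path counting.

For an arbitrary self-adjoint operator on $L^2(M,\tau)$ we obtain a Lyapunov distribution.

\begin{thm}\label{thm:lyapintro}
Let $T$ be a bounded self-adjoint operator on $L^2(M,\tau)$ and let $f\in L^2(M,\tau)$. Outside a thin set of times, the spectral distributions of $|T^{2n}f|^{1/2n}$ converge weakly. The largest point in the support of the limit is $\lim_n\|T^nf\|_2^{1/n}$.
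\end{thm}

The closest results we know are the theorem of Haagerup and Schultz on powers of an element of $M$ \cite{HS} and the multiplicative ergodic theorem of Bowen, Hayes and Lin \cite{BHL}. Both concern products in $M$. In Theorem \ref{thm:lyapintro}, the operator $T$ need not be related to the multiplication of $M$.

\subsection{The method}
Suppose that $0\leq T\leq1$. The complex powers $T^zf$ form a bounded analytic $L^2(X)$-valued function on the right half-plane. By Fubini's theorem, $z\mapsto T^zf(x)$ belongs to a Hardy space for almost every $x$. Its canonical factorization contains a factor $e^{-az}$, and $e^{-a}$ is the pointwise spectral radius. The other factors matter only near zeros, and the Blaschke condition confines those to a thin set of times. The scalar asymptotics for $n$th roots are classical: they go back to Ahlfors and Heins \cite{AH}, and \cite{Boas} treats them along sequences. We prove the version we need. For Theorem \ref{thm:lyapintro} we replace $\log|T^zf(x)|$ by a regularized determinant, whose subharmonicity is in the spirit of Brown \cite{Brown}.

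Theorem \ref{thm:inclusion} needs a different argument, because singular subspaces can rotate while singular values converge (Example \ref{ex:rotate}). There we recover a spectral projection of $\lambda_N(\nu)$ from its powers in a short window of time. The polynomials we use come from the classical inversion of the Hausdorff moment problem \cite[Chapter VII]{Feller}.

\begin{remark}
Our results cover the co-spectral radius and walk growth of \cite{AFH}. They do not contain the abstract 2--3 theorem of that paper, which allows supermultiplicative kernels that come from no operator. Also, in Theorem \ref{thm:inclusion} we prove strong convergence and leave almost uniform convergence open.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:background} fixes notation and lists the classical facts we use. Section \ref{sec:pointwise} proves a more general form of Theorem \ref{thm:main} and shows that it is sharp. Section \ref{sec:vn} proves Theorems \ref{thm:lyapintro} and \ref{thm:inclusion}. Section \ref{sec:perc} proves Theorem \ref{thm:perc} and a ratio limit theorem for spheres in unimodular random trees.

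\section{Background and Notation}\label{sec:background}

Hilbert spaces are complex, and $T\geq0$ means that $T$ is self-adjoint with nonnegative spectrum. The Markov operator of a lazy symmetric measure satisfies $0\leq T\leq 1$ in every unitary representation. We use two properties of thin sets.

\begin{enumerate}
\item[(T1)] Given countably many thin sets, some thin set contains all but finitely many elements of each. To see this, remove an initial segment from the $j$th set so that its reciprocal sum is below $2^{-j}$, and take the union. Hence $\tlim a_n=a$ exactly when $\{n:|a_n-a|>\eps\}$ is thin for every $\eps>0$, and countably many such limits can be taken outside one thin set.
\item[(T2)] If $A$ is thin and $\eps>0$, then for all large $n$ both $[(1-\eps)n,n]$ and $[n,(1+\eps)n]$ contain integers outside $A$.
\end{enumerate}

Let $\HH=\{z:\Re z>0\}$. For $n\geq1$, the map $\gamma_n(\zeta)=n(1+\zeta)/(1-\zeta)$ takes the unit disc onto $\HH$. For analytic $\phi$ on $\HH$ put
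\[
\|\phi\|_{(n)}^2=\sup_{r<1}\frac1{2\pi}\int_0^{2\pi}|\phi(\gamma_n(re^{it}))|^2\,dt .
\]
The integral increases with $r$. The space $H^2$ on which this norm is finite does not depend on $n$. On $H^2$, the norm depends only on the boundary values of $|\phi|$, and $|\phi(n)|\leq\|\phi\|_{(n)}$. A positive measure $\kappa$ on $\HH$ is a \emph{Blaschke measure} if
\[
\int\frac{\Re w}{1+|w|^2}\,d\kappa(w)<\infty .
\]
For the following facts see \cite[Chapters II and III]{Garnett} and \cite[Chapters 1 and 4]{AG}.

\begin{enumerate}
\item[(H1)] \emph{Canonical factorization.} The zeros of a nonzero $\phi\in H^2$, counted with multiplicity, form a Blaschke measure. There are $a\geq0$, a finite real measure $\eta$ on $\R$, and constants $c,c_w$ of modulus one such that $\phi(z)=c\,e^{-az}B(z)e^{H(z)}$, where
\[
B(z)=\prod_{\phi(w)=0}c_w\frac{z-w}{z+\bar w},\qquad
H(z)=\int\Big(\frac{1+y^2}{z-iy}-iy\Big)\,d\eta(y).
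\]
Furthermore, $e^{az}\phi\in H^2$.
\item[(H2)] \emph{Riesz representation.} A continuous superharmonic $v\colon\HH\to[0,\infty)$ has the form
\[
v(z)=a\Re z+\int\frac{(1+y^2)\Re z}{|z-iy|^2}\,d\eta(y)+\int\log\frac{|z+\bar w|}{|z-w|}\,d\kappa(w),
\]
where $a\geq0$, $\eta$ is a finite positive measure and $\kappa$ is a Blaschke measure.
\item[(H3)] \emph{Kolmogorov's inequality.} There is an absolute constant $C_0$ such that, for all $w_1,\dots,w_m\in\C$ and $\eps>0$, the set of $t\in\R$ with $|\sum_j(t-w_j)^{-1}|>\eps$ has measure at most $C_0m/\eps$.
\end{enumerate}

To relate (H3) to its usual form, note that for nonreal $w$ the imaginary part of $(t-w)^{-1}$ has $L^1$-norm $\pi$, and the real part is its Hilbert transform up to sign. Real $w_j$ are handled by a limit.

If $0\leq T\leq1$, we define $T^z$ by applying the function $t^z1_{(0,1]}(t)$ to $T$. This is an analytic family of contractions on $\HH$, and it agrees with the usual powers at $z=1,2,\dots$.

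\subsection{Translation between subrelations and operators}\label{sec:translation}
Let a countable group $\Gamma$ act on a standard probability space $(X,\mu)$, preserving $\mu$. Let $\cS$ be a subrelation of the orbit relation $\cR$. As in \cite[Section 3]{AFH}, the group acts unitarily on
\[
L^2(\cR/\cS)=\int_X^\oplus\ell^2([x]_\cR/\cS)\,d\mu(x)
\]
by $(\lambda_\cS(g)\eta)_x=\eta_{g^{-1}x}$. Define a unit vector $\xi$ and a contraction $V\colon L^2(\cR/\cS)\to L^2(X,\mu)$ by $\xi_x=\delta_{[x]_\cS}$ and $(V\eta)(x)=\eta_x([x]_\cS)$. Then
\begin{equation}\label{eq:translation}
(V\lambda_\cS(g)\xi)(x)=1_\cS(x,g^{-1}x).
\end{equation}
An invariant percolation on a Cayley graph of $\Gamma$ fits into this setting. Take for $X$ the product of the configuration space with a free action, and declare $(x,g^{-1}x)\in\cS$ when $g$ lies in the cluster of the identity.

\section{Existence of the pointwise spectral radius}\label{sec:pointwise}

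Because of \eqref{eq:translation}, we let the operator act on an auxiliary Hilbert space.

\begin{thm}\label{thm:general}
Let $T\geq0$ be a bounded operator on a Hilbert space $\cH$, let $\xi\in\cH$, and let $V\colon\cH\to L^2(X,\mu)$ be bounded, where $\mu$ is $\sigma$-finite. Put $f_n=VT^n\xi$ for $n\geq 1$, and $\rho(x)=\limsup_n|f_n(x)|^{1/n}$.
\begin{enumerate}[(i)]
\item For almost every $x$, either $f_n(x)=0$ for all $n$, or $\rho(x)>0$ and
\[
\tlim_{n\to\infty}|f_n(x)|^{1/n}=\tlim_{n\to\infty}\frac{f_{n+1}(x)}{f_n(x)}=\rho(x).
\]
\item For every $n$ we have $\int_{\{\rho>0\}}|f_n|^2\rho^{-2n}\,d\mu\leq\|V\|^2\|\xi\|^2$.
\item $\|\rho\|_\infty=\limsup_n\|f_n\|_2^{1/n}$.
\item If $|f_{n+1}(x)|\geq c(x)|f_n(x)|$ for all $n$, with $c(x)>0$ almost everywhere, then $|f_n|^{1/n}\to\rho$ almost everywhere.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} is the case where $V$ is the identity and $T$ is replaced by $T^2$. We give some other cases before the proof.

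\begin{example}
In the setting of Section \ref{sec:translation}, let $\nu$ be a symmetric probability measure on $\Gamma$ and $T=\lambda_\cS(\nu)^2$. Then $f_n(x)$ is the probability that the walk from $x$ lies in $[x]_\cS$ at time $2n$. Since $f_{n+1}\geq\nu^{*2}(1)f_n$, parts (iv) and (iii) give the existence of the co-spectral radius and identify its essential supremum. For lazy $\nu$ one can take $T=\lambda_\cS(\nu)$.
\end{example}

\begin{example}
Give the oriented edges of a bounded degree unimodular random graph bounded complex weights, in a unimodular way, so that reversing an edge conjugates its weight. The weighted adjacency operator is self-adjoint on $L^2$ of the space of rooted networks. Its $n$th power sends the constant function $1$ to the total weight of the walks of length $n$ from the root. So Theorem \ref{thm:main} applies to walk counts with signs or phases. With all weights equal to $1$, part (iv) gives the walk growth of \cite{AFH}.
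\end{example}

\begin{cor}\label{cor:ergodic}
Let a countable group $\Gamma$ act on a probability space $(X,\mu)$, preserving $\mu$. Let $P$ be the Markov operator of a lazy symmetric probability measure on $\Gamma$, and let $f\in L^2(X,\mu)$ have mean zero. Then
\[
\lim_{n\to\infty}\Big(\sup_{m\geq n}|P^mf(x)|\Big)^{1/n}
\]
exists almost everywhere, and its essential supremum is $\lim_n\|P^nf\|_2^{1/n}$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:general} to $f_n=P^nf$. By (iii), $\rho\leq1$. By (i) and (T2), the lower limit is at least $\rho(x)$. If $\rho(x)<1$, the upper limit is at most $\rho(x)$ by the definition of $\rho$. If $\rho(x)=1$, the same holds because $\sup_m|P^mf|$ is finite almost everywhere, by Stein's maximal theorem \cite{Stein}.
\end{proof}

\subsection{Potentials and Hardy functions at integer times}
The next lemma is used in both the commutative and the noncommutative setting.

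\begin{lem}\label{lem:green}
Let $\kappa$ be a Blaschke measure and $K\geq1$. Put
\[
G_K(n)=\int\log\frac{|n+\bar w|}{\max(|n-w|,e^{-Kn})}\,d\kappa(w).
\]
Then $\tlim G_K(n)/n=0$.
\end{lem}

\begin{proof}
The integrand is nonnegative. Let $D_n=\{w:|w-n|<n/2\}$. Outside $D_n$ we have $n^2+|w|^2\leq13|n-w|^2$, so dominated convergence gives
\begin{equation}\label{eq:far}
\int_{\HH\setminus D_n}\frac{\Re w}{|n-w|^2}\,d\kappa(w)\leq13\int\frac{\Re w}{n^2+|w|^2}\,d\kappa(w)\longrightarrow0 .
\end{equation}
Since
\[
\log\frac{|n+\bar w|}{|n-w|}=\frac12\log\Big(1+\frac{4n\Re w}{|n-w|^2}\Big)\leq\frac{2n\Re w}{|n-w|^2},
\]
the complement of $D_n$ contributes $o(n)$ to $G_K(n)$.

Let $I(n)$ be the contribution of $D_n$, and let $D=\bigcup_nD_n$. On $D$ we have $1/2<|w|<3\Re w$, and hence
\begin{equation}\label{eq:near}
\int_D\frac{d\kappa(w)}{|w|}<\infty .
\end{equation}
Fix $w\in D$. Each $n$ with $w\in D_n$ satisfies $2|w|/3<n<2|w|$ and $|n-w|\leq|n+\bar w|\leq3|w|$. At most two of these $n$ have $|n-\Re w|<1$, and for them the integrand is at most $\log(3|w|)+2K|w|$. Summed over the remaining $n$, the integrand is at most
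\[
2\sum_{1\leq j\leq3|w|}\log\frac{3|w|}{j}\leq6|w|.
\]
So the sum over all these $n$ is at most a constant times $|w|$. By Tonelli's theorem and \eqref{eq:near}, we get $\sum_nI(n)/n^2<\infty$. Therefore $\{n:I(n)>\eps n\}$ is thin for every $\eps>0$.
\end{proof}

\begin{prop}\label{prop:scalar}
Let $\phi\in H^2$ be nonzero, and let $a$ be as in \textup{(H1)}. Then
\[
\limsup_{n\to\infty}|\phi(n)|^{1/n}=\tlim_{n\to\infty}|\phi(n)|^{1/n}=\tlim_{n\to\infty}\frac{\phi(n+1)}{\phi(n)}=e^{-a}.
\]
\end{prop}

\begin{proof}
As $t\to+\infty$,
\[
|H'(t)|\leq\int\frac{1+y^2}{t^2+y^2}\,d|\eta|(y)\longrightarrow0 .
\]
Hence $H(n)=o(n)$ and $H(n+1)-H(n)\to0$. Since $|B|\leq1$, it remains to show that
\begin{equation}\label{eq:B}
\tlim_{n\to\infty}\frac{B(n+1)}{B(n)}=1\qquad\text{and}\qquad\tlim_{n\to\infty}|B(n)|^{1/n}=1 .
\end{equation}

Let $\kappa$ be the counting measure of the zeros, and keep the notation of the previous proof. For $k\geq2$, let $W_k$ be the multiset of zeros lying in some $D_m$ with $2^k\leq m<2^{k+1}$. These zeros satisfy $2^{k-1}<|w|<3\cdot2^k$, so \eqref{eq:near} gives
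\begin{equation}\label{eq:blocks}
\sum_k2^{-k}|W_k|<\infty .
\end{equation}
Put $R_k(t)=\sum_{w\in W_k}(t-w)^{-1}$ and fix $0<\eps<1/5$. Call an integer $n\in[2^k,2^{k+1})$ \emph{good} if
\[
\sum_{w\in W_k}\frac1{1+|n-w|^2}\leq\eps\qquad\text{and}\qquad|R_k(t)|\leq\eps\ \text{ for some }t\in[n,n+1].
\]
We have $\sum_{n\in\Z}(1+|n-w|^2)^{-1}\leq5$ for every $w$. Together with (H3), this shows that at most $(5+C_0)|W_k|/\eps$ integers in $[2^k,2^{k+1})$ are not good. By \eqref{eq:blocks}, the integers that are not good form a thin set.

Let $n\in[2^k,2^{k+1})$ be good and let $t\in[n,n+1]$. Every zero $w$ satisfies $|n-w|\geq2$, and so $|t+\bar w|\geq|t-w|\geq|n-w|/2$. It follows that
\[
|R_k'(t)|\leq\sum_{w\in W_k}\frac4{|n-w|^2}\leq5\eps ,
\]
and thus $|R_k|\leq6\eps$ on all of $[n,n+1]$. Now
\[
\frac{B'(t)}{B(t)}=R_k(t)-\sum_{w\in W_k}\frac1{t+\bar w}+\sum_{w\notin W_k}\frac{2\Re w}{(t-w)(t+\bar w)} .
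\]
The middle sum has modulus at most $2^{-k}|W_k|$, which tends to $0$. The last sum tends to $0$ by \eqref{eq:far}. Hence $|B'/B|\leq7\eps$ on $[n,n+1]$ for all large good $n$. Integrating, and using (T1), we get the first part of \eqref{eq:B}. For good $n$ we also have $-\log|B(n)|=G_1(n)$, so the second part follows from Lemma \ref{lem:green}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
The statement is invariant under scaling $T$, so assume that $T\leq1$. The function $F(z)=VT^z\xi$ is analytic on $\HH$ and bounded in norm by $C=\|V\|\|\xi\|$. Expand $F(\gamma_1(\zeta))=\sum_kd_k\zeta^k$ with $d_k\in L^2(X,\mu)$. Parseval's identity gives $\sum_k\|d_k\|_2^2\leq C^2$. So for almost every $x$ we have $\sum_k|d_k(x)|^2<\infty$, and
\[
F_x(\gamma_1(\zeta))=\sum_kd_k(x)\zeta^k
\]
defines a function $F_x\in H^2$. For each fixed $z$, the series converges both in $L^2$ and almost everywhere, so $F_x(z)=F(z)(x)$ for almost every $x$. In particular, for almost every $x$ we have $F_x(n)=f_n(x)$ for all $n$. Part (i) now follows from Proposition \ref{prop:scalar}. That proposition also shows that, if $F_x\neq0$, the exponential factor of $F_x$ in (H1) is $\rho(x)^z$.

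By (H1), the function $\rho(x)^{-z}F_x(z)$ lies in $H^2$. It has the same boundary modulus as $F_x$, so
\[
\rho(x)^{-n}|f_n(x)|\leq\|F_x\|_{(n)} .
\]
By monotone convergence and Tonelli's theorem,
\[
\int\|F_x\|_{(n)}^2\,d\mu(x)=\sup_{r<1}\frac1{2\pi}\int_0^{2\pi}\|F(\gamma_n(re^{it}))\|_2^2\,dt\leq C^2 .
\]
This proves (ii), and (ii) gives $\|f_n\|_2\leq C\|\rho\|_\infty^n$. Conversely, let $s>\limsup_n\|f_n\|_2^{1/n}$. Then $\sum_ns^{-2n}|f_n|^2$ is integrable, so $\rho\leq s$ almost everywhere. This proves (iii).

For (iv), fix $x$ as in (i). By (T2), we can choose integers $m_n\leq n$ outside the thin set with $m_n/n\to1$. Then $|f_n(x)|\geq c(x)^{n-m_n}|f_{m_n}(x)|$, so $\liminf_n|f_n(x)|^{1/n}\geq\rho(x)$. \qed

\subsection{Sharpness}

\begin{example}[Every thin set can be exceptional]\label{ex:muntz}
Let $A$ be thin. By M\"untz's theorem, there is a nonzero $f\in L^2[0,1]$ orthogonal to $t^n$ for all $n\in A$. Let $T$ be multiplication by $\sqrt t$. Identify $L^2[0,1]$ with $\ell^2(\N)$ through an orthonormal basis whose first vector is the constant function. The first coordinate of $T^{2n}f$ is $\int_0^1t^nf(t)\,dt$. It vanishes for $n\in A$. It does not vanish for all $n\geq1$, so $\rho_f$ is positive at this coordinate.
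\end{example}

\begin{example}[Symmetry is necessary]\label{ex:drift}
Let $\Z$ act on the $2$-adic integers by addition. Declare two points $\cS$-equivalent if their binary digits differ in finitely many positions, all of which are positive perfect squares. Consider the walk with steps $1,0,-1$, taken with probabilities $3/8,1/2,1/8$. Its drift is $1/4$. Let $p_n(x)$ be the probability that the walk from $x$ lies in $[x]_\cS$ at time $n$.

For almost every $x$, there are infinitely many $k$ such that the digit of $x$ in position $k^2$ is $0$. For these $k$ we have $x+2^{k^2}\in[x]_\cS$, and the local central limit theorem gives $p_n(x)\geq cn^{-1/2}$ at $n=2^{k^2+2}$. On the other hand, at $n=2^{(k+1)^2-2}$, every $m\in[-n,n]$ with $x+m\in[x]_\cS$ satisfies $|m|<2^{k^2+1}=o(n)$. At these times $p_n(x)\leq e^{-cn}$ for large $k$. So $p_n(x)^{1/n}$ does not converge. Since $p_{n+1}\geq p_n/2$, property (T2) shows that omitting a thin set does not help.
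\end{example}

\section{Spectral radius and von Neumann algebras}\label{sec:vn}

In this section $(M,\tau)$ is a von Neumann algebra with a faithful normal tracial state. We regard elements of $L^2(M,\tau)$ as affiliated operators. The \emph{distribution} of a positive affiliated operator $y$ is the probability measure $I\mapsto\tau(1_I(y))$.

\subsection{Singular values and the proof of Theorem \ref{thm:lyapintro}}
As before, we prove a more general statement. Theorem \ref{thm:lyapintro} follows by applying it to $T^2$ with $V$ the identity.

\begin{thm}\label{thm:lyap}
Let $T\geq0$ be a bounded operator on $\cH$, let $\xi\in\cH$, and let $V\colon\cH\to L^2(M,\tau)$ be bounded. Let $\mu_n$ be the distribution of $|VT^n\xi|^{1/n}$. Outside a thin set, $\mu_n$ converges weakly to a compactly supported probability measure $\mu_\infty$. If $r=\max\supp\mu_\infty$, then
\[
\|VT^n\xi\|_2\leq\|V\|\|\xi\|\,r^n\quad\text{for all }n\geq1,\qquad\text{and}\qquad\tlim_{n\to\infty}\|VT^n\xi\|_2^{1/n}=r .
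\]
\end{thm}

For $y\in L^2(M,\tau)$ put $L(y)=\frac12\tau(\log(1+y^*y))$. Jensen's inequality gives
\[
0\leq L(y)\leq\tfrac12\log(1+\|y\|_2^2).
\]

\begin{lem}\label{lem:subharmonic}
The function $L$ is Lipschitz on $L^2(M,\tau)$. If $Y$ is an analytic $L^2(M,\tau)$-valued function, then $L\circ Y$ is subharmonic.
\end{lem}

\begin{proof}
For $y,h\in M$, the derivative of $L$ at $y$ in the direction $h$ is $\Re\tau((1+y^*y)^{-1}y^*h)$. Its modulus is at most $\|h\|_2/2$, so $L$ is Lipschitz on $M$. For $y\in L^2(M,\tau)$, the truncations $y_k=y1_{[0,k]}(|y|)$ satisfy $\|y_k-y\|_2\to0$ and $L(y_k)\to L(y)$. Hence $L$ is Lipschitz on $L^2(M,\tau)$.

An analytic $Y$ is locally a uniform limit of polynomials with coefficients in $M$, so it is enough to treat such a polynomial. For it, $2\partial_zL(Y)=\tau((1+Y^*Y)^{-1}Y^*Y')$. Using $1-Y(1+Y^*Y)^{-1}Y^*=(1+YY^*)^{-1}$, we get
\[
2\partial_{\bar z}\partial_zL(Y)=\tau\big((1+Y^*Y)^{-1}(Y')^*(1+YY^*)^{-1}Y'\big)\geq0 .\qedhere
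\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lyap}]
Assume that $T\leq1$, and put $F(z)=VT^z\xi$ and $C=\|V\|\|\xi\|$. For $s\geq0$ and $c>0$ consider
\[
u(z)=L(ce^{sz}F(z)),\qquad b=\tfrac12\log(1+c^2C^2).
\]
The function $b+s\Re z-u(z)$ is continuous, nonnegative and superharmonic. Let $a,\eta,\kappa$ be its data in (H2), and put $\sigma=s-a$. Dropping the two integrals in (H2) gives
\begin{equation}\label{eq:upper}
u(n)\leq b+\sigma n\qquad\text{for all }n\geq 1 .
\end{equation}

Next we average (H2) over the circle $|z-n|=e^{-Kn}$, where $K=s+1$. By Cauchy's estimate, the derivative of $e^{sz}F(z)$ has norm $O(e^{sn})$ inside this circle. So by Lemma \ref{lem:subharmonic}, the average of $u$ is $u(n)+o(1)$. The $\eta$-integral is harmonic, so its average is its value at $n$, which is $o(n)$ by dominated convergence. The average of the $\kappa$-integral is $G_K(n)$. Thus $u(n)=\sigma n-G_K(n)+o(n)$, and Lemma \ref{lem:green} yields
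\[
\tlim_{n\to\infty}\frac{u(n)}n=\sigma .
\]
Since $|L(cy)-L(y)|\leq|\log c|$, the number $\sigma=\sigma(s)$ does not depend on $c$.

Define
\[
\psi_n(s)=\int\max(s+\log t,0)\,d\mu_n(t)=\psi_n(0)+\int_0^s\mu_n\big((e^{-t},\infty)\big)\,dt .
\]
For $c=1$ we have $|\psi_n(s)-u(n)/n|\leq1/n$. In particular $\psi_n(0)\to0$. By (T1), there is a thin set outside which $\psi_n(s)\to\sigma(s)$ for all rational $s\geq0$. In the rest of this paragraph $n$ stays outside that set. The functions $\psi_n$ are convex and $1$-Lipschitz, so they converge on all of $[0,\infty)$. Their left derivatives therefore converge at all but countably many points. This means that $\mu_n((t,\infty))$ converges for all but countably many $t\in(0,1)$. For $t>1$ we have $\mu_n((t,\infty))\leq C^2t^{-2n}\to0$. Hence $\mu_n$ converges weakly to a probability measure $\mu_\infty$ on $[0,1]$, and
\[
\sigma(s)=\int_0^s\mu_\infty\big((e^{-t},\infty)\big)\,dt\qquad\text{for rational }s\geq0 .
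\]

Let $s\geq0$ be rational with $e^{-s}\geq r$. Then $\sigma(s)=0$, and \eqref{eq:upper} gives
\[
\tau\big(\log(1+c^2e^{2sn}|F(n)|^2)\big)\leq c^2C^2
\]
for all $n\geq 1$ and $c>0$. Divide by $c^2$ and let $c\to0$. Monotone convergence gives $\|F(n)\|_2\leq Ce^{-sn}$, and so $\|F(n)\|_2\leq Cr^n$.

Finally, let $0<t<r$. Outside the thin set, $\liminf_n\mu_n((t,\infty))>0$. Since $\|F(n)\|_2^2\geq t^{2n}\mu_n((t,\infty))$, the last assertion follows.
\end{proof}

\begin{example}[The operators need not converge]\label{ex:rotate}
Let $M=M_2(\C)$ and $\cH=L^2[0,1]$. Let $T$ be multiplication by $t$, and let $\xi=1$. Let $V\eta$ be the matrix with second row zero and first row $\big(\int\eta\,dt,\ c\int\eta(t)(-\log t)^i\,dt\big)$. For a suitable constant $c$,
\[
VT^n\xi=\frac1{n+1}\begin{pmatrix}1&(n+1)^{-i}\\0&0\end{pmatrix}.
\]
Then $|VT^n\xi|^{1/n}$ is asymptotic to the projection onto the vector $(1,(n+1)^i)$. The set of $n$ for which $(n+1)^i$ lies in a given open arc is not thin. So these projections do not converge outside any thin set.
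\end{example}

\subsection{The co-spectral radius of an inclusion and the proof of Theorem \ref{thm:inclusion}}
Let $N\subseteq M$, $\nu$ and $A$ be as in the introduction, and write $e=e_N$. We recall the standard properties of the basic construction $\widehat M=\ip{M,e}$; see \cite{Jones} and \cite[Appendix F]{BO}. The projection $e$ commutes with $N$, and $eae=E_N(a)e$ for $a\in M$. There is a faithful normal semifinite trace on $\widehat M$ with $\Tr(aeb)=\tau(ab)$, and the span of $MeM$ is dense in $L^2(\widehat M,\Tr)$. Let $Z$ be the center of $N$. Right multiplication on $L^2(M,\tau)$ gives an isomorphism $\pi$ from $Z$ onto the center of $\widehat M$, with $\pi(z)e=ze$.

Write $\lambda=\lambda_N(\nu)$. It preserves positivity in $\widehat M$. As an operator on $L^2(\widehat M,\Tr)$, it satisfies $0\leq\lambda\leq1$ and commutes with $\pi(Z)$. Put $x_n=\lambda^n(e)$ for $n\geq0$. Then $ex_ne=p_ne$, so
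\begin{equation}\label{eq:pn}
\Tr(x_n\,ae)=\tau(p_na)\qquad\text{for }a\in N .
\end{equation}
By laziness, $x_n\leq2x_{n+1}$ and $2^{-n}\leq p_n\leq1$. Let $\cA$ be the $*$-algebra generated by $A$ and $\supp\nu$. It is strongly dense in $M$.

\begin{lem}\label{lem:domination}
For every $w\in\cA$ there are $C>0$ and $j\geq0$ such that $wx_mw^*\leq Cx_{m+j}$ for all $m\geq0$.
\end{lem}

\begin{proof}
For $u\in\supp\nu$ we have $\nu(u)ux_mu^*\leq x_{m+1}$. Let $a\in A$. For $u$ in the group generated by $\supp\nu$ we have $u^*au\in N$, so $a$ commutes with $ueu^*$. Hence $a$ commutes with $x_m$, and $ax_ma^*\leq\|a\|^2x_m$. The property passes to products and scalar multiples. It passes to sums because $x_m\leq2x_{m+1}$ and $(v+w)x(v+w)^*\leq2vxv^*+2wxw^*$ for $x\geq0$.
\end{proof}

We now identify the limit. Let $E_Z\colon N\to Z$ be the center-valued trace. For a projection $z\in Z$, let $\omega_z$ be the spectral measure of $\lambda$ at the vector $ze$.

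\begin{lem}\label{lem:center}
The sequence $E_Z(p_n)^{1/n}$ increases to an element $\rho\in Z$ with $1/2\leq\rho\leq1$. For every nonzero projection $z\in Z$ we have $\max\supp\omega_z=\|\rho z\|$. Moreover, $\|\rho\|=\lim_n\tau(p_n)^{1/n}=\|\lambda\|$.
\end{lem}

\begin{proof}
Put $c_n=E_Z(p_n)$, and regard $Z$ as an algebra of functions. Since $\pi(z)$ commutes with $\lambda$, \eqref{eq:pn} shows that the $n$th moment of $\omega_z$ is $\tau(c_nz)$. So for $n\geq1$, rational $t$ and every projection $z\in Z$,
\[
\tau\big((c_{n+1}-2tc_n+t^2c_{n-1})z\big)=\int y^{n-1}(y-t)^2\,d\omega_z(y)\geq0 .
\]
It follows that $c_n^2\leq c_{n-1}c_{n+1}$. As $c_0=1$, the sequence $c_n^{1/n}$ is increasing. Its limit $\rho$ lies between $1/2$ and $1$, and
\[
\max\supp\omega_z=\lim_{n\to\infty}\tau(c_nz)^{1/n}=\|\rho z\| .
\]
Taking $z=1$ gives $\|\rho\|=\lim_n\tau(p_n)^{1/n}\leq\|\lambda\|$.

For $w\in\cA$, Lemma \ref{lem:domination} gives $wew^*\leq Cx_j$. Hence
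\[
\ip{\lambda^n(wew^*),wew^*}\leq C^2\ip{\lambda^n(x_j),x_j}=C^2\tau(p_{n+2j}).
\]
So the spectral measure of $\lambda$ at $wew^*$ is supported in $[0,\|\rho\|]$. By polarization and the Kaplansky density theorem, these vectors span a dense subspace. Thus $\|\lambda\|\leq\|\rho\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inclusion}]
We show that $\rho^N=\rho$. The elements $b_n=\rho^{-1}p_n^{1/n}$ are positive and bounded by $2$. So it suffices to prove that their distributions converge to the point mass at $1$. By Lemma \ref{lem:center}, $\tau(b_n^n)=\tau(\rho^{-n}E_Z(p_n))\leq1$. Hence $\tau(1_{(s,\infty)}(b_n))\leq s^{-n}\to0$ for every $s>1$.

Now fix $0<s<1$ and put $q_n=1_{[0,s]}(b_n)$. Suppose that $\tau(q_n)$ does not tend to $0$. From here on, $n$ runs through a subsequence along which $q_n$ converges weakly in $L^2(N,\tau)$ to a nonzero $q\in N$ with $0\leq q\leq1$. Choose $\delta>0$ and a nonzero projection $z\in Z$ with $E_Z(q)z\geq\delta z$. Put $r=\|\rho z\|$. Then
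\begin{equation}\label{eq:small}
\tau(p_nq_nz)\leq(rs)^n .
\end{equation}
Choose $0<\eps<1$ so that $(12/\eps)^\eps s<1$ and $(1-\eps)r$ is not an atom of $\omega_z$.

\smallskip
\emph{Step 1: recovering a spectral projection.} Consider the polynomials
\[
h_k(t)=\sum_{0\leq i\leq\eps k}\binom ki\Big(\frac tr\Big)^{k-i}\Big(1-\frac tr\Big)^i .
\]
On $[0,r]$ they take values in $[0,1]$. By the law of large numbers, they tend to $0$ on $[0,(1-\eps)r)$ and to $1$ on $((1-\eps)r,r]$. Let $Q$ be the spectral projection of $\lambda$ for the latter interval. By Lemma \ref{lem:center} we have $\max\supp\omega_z=r$, and so
\begin{equation}\label{eq:filter}
\|h_k(\lambda)(ze)-Q(ze)\|_2\to0\qquad\text{and}\qquad\ip{Q(ze),ze}>0 .
\end{equation}
The polynomial $h_k$ involves only the powers $t^m$ with $(1-\eps)k\leq m\leq k$. We have $r\leq1$ and $\sum_{i\leq\eps k}\binom ki\leq(3/\eps)^{\eps k}$. Hence the absolute values of the coefficients of $h_k$ add up to at most $r^{-k}(6/\eps)^{\eps k}$.

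\smallskip
\emph{Step 2: $Q(ze)$ is orthogonal to $wqew^*$ for every $w\in M$.} First let $w\in\cA$, and take $C$ and $j$ from Lemma \ref{lem:domination} applied to $w^*$. Put $k=n-j$, and let $(1-\eps)k\leq m\leq k$. Then $w^*x_mw\leq Cx_{m+j}\leq C2^{\eps n}x_n$. By \eqref{eq:pn} and \eqref{eq:small},
\[
0\leq\ip{\lambda^m(ze),wq_new^*}=\Tr(w^*x_mw\,zq_ne)\leq C2^{\eps n}(rs)^n .
\]
Together with the bound on the coefficients, this gives
\[
\big|\ip{h_{n-j}(\lambda)(ze),wq_new^*}\big|\leq C\big((12/\eps)^\eps s\big)^n\longrightarrow0 .
\]
The first vector converges in norm by \eqref{eq:filter}, and the second converges weakly to $wqew^*$. Hence
\[
\ip{Q(ze),wqew^*}=0 .
\]
On bounded subsets of $M$, the map $w\mapsto wqew^*$ is continuous for the two $L^2$-norms. By the Kaplansky density theorem, the identity extends to all $w\in M$.

\smallskip
\emph{Step 3: averaging.} Let $w$ range over the unitaries of $N$. Then $wqew^*=wqw^*e$, and $E_Z(q)$ lies in the $\|\cdot\|_2$-closed convex hull of the elements $wqw^*$. So Step 2 gives $\ip{Q(ze),E_Z(q)e}=0$. But $Q$ commutes with $\pi(Z)$, and therefore
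\[
\ip{Q(ze),E_Z(q)e}=\ip{\pi(E_Z(q)z)Q(ze),Q(ze)}\geq\delta\ip{Q(ze),ze}>0 .
\]
This contradiction shows that $\tau(q_n)\to0$. The remaining assertions are contained in Lemma \ref{lem:center}.
\end{proof}

\section{Pointwise spectral radius and percolation}\label{sec:perc}

\begin{proof}[Proof of Theorem \ref{thm:perc}]
Let $P$ be the Markov operator of the lazy walk on $L^2$ of the configuration space, and let $f=1_{\{1\in C_\infty\}}-\theta$. Then $P^nf=p_{n,C_\infty}-\theta$. By Theorem \ref{thm:general}, it is enough to show that $\rho(\omega)=\limsup_n|P^nf(\omega)|^{1/n}$ equals $\rho(G)$ almost surely.

The functions of mean zero have an orthonormal basis indexed by the finite nonempty sets of edges. The group permutes this basis with finite stabilizers, so the representation embeds in a multiple of the regular one. Hence $\|P^nf\|_2\leq\rho(G)^n$, and $\rho\leq\rho(G)$ almost surely by Theorem \ref{thm:general}(iii).

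Let $E=\{\omega:\rho(\omega)<\rho(G)\}$. For an edge $b$, let $\sigma_b$ be the map that changes the state of $b$, and let $A_b$ be the event that this change alters $C_\infty$. If $\omega\in A_b$, then one of the sets $C_\infty(\omega)$ and $C_\infty(\sigma_b\omega)$ contains the other, and they differ at some vertex $v$. So
\[
|P^nf(\omega)-P^nf(\sigma_b\omega)|\geq\P(g_n=v).
\]
The $n$th root of the right side tends to $\rho(G)$. Thus
\begin{equation}\label{eq:flip}
\P(E\cap\sigma_bE\cap A_b)=0\qquad\text{for every edge }b .
\end{equation}
Since $0<\theta<1$, Kolmogorov's zero-one law gives an edge $b$ with $\P(A_b)>0$. Let $g\to\infty$ in $\Gamma$. By mixing, $\P(E\cap A_{gb})\to\P(E)\P(A_b)$. We also have $\P(E\triangle\sigma_{gb}E)\to0$, because $E$ can be approximated by cylinder events and the maps $\sigma_{gb}$ have uniformly bounded Radon--Nikodym derivatives. Applying \eqref{eq:flip} to the edges $gb$, we conclude that $\P(E)=0$.
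\end{proof}

\subsection{Growth of unimodular trees}
Theorem \ref{thm:general} also applies to the sizes of spheres in a tree. These are positive numbers, but the vector that produces them is a spectral truncation, which has no definite sign. We obtain the main theorem of \cite{AFHGrowth} together with a ratio limit. Let $B(o,n)$ and $S(o,n)$ denote the ball and the sphere of radius $n$ around the root.

\begin{thm}
Consider a unimodular random rooted tree with degrees at most $d$, where $d\geq3$. Put $\gamma=\limsup_n|B(o,n)|^{1/n}$. Almost surely on the event $\gamma>\sqrt{d-1}$,
\[
\lim_{n\to\infty}|B(o,n)|^{1/n}=\gamma\qquad\text{and}\qquad\tlim_{n\to\infty}\frac{|S(o,2n+2)|}{|S(o,2n)|}=\gamma^2 .
\]
\end{thm}

\begin{proof}
We begin as in \cite{AFHGrowth}. By \cite[Theorem 4.2]{BLS}, the tree has the law of the cluster of the root in an invariant edge percolation on the $d$-regular tree. View the latter as the Cayley graph of a free product of $d$ groups of order two, and use the notation of Section \ref{sec:translation}. Put $q=d-1$ and $A=\sum_{|g|=1}\lambda_\cS(g)$. Then $\sum_{|g|=n}\lambda_\cS(g)=\chi_n(A)$, where $\chi_1=t$, $\chi_2=t^2-d$ and $\chi_{n+1}=t\chi_n-q\chi_{n-1}$ for $n\geq2$. By \eqref{eq:translation},
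\[
|S(o,n)|=V\chi_n(A)\xi .
\]

Write $t\in[-d,d]$ as $\alpha+q/\alpha$ with $|\alpha|\geq\sqrt q$. The recursion shows that $|\chi_n(t)|\leq2n|\alpha|^n$. If $|\alpha|>\sqrt q$, then $\alpha=\alpha(t)$ is real and
\[
\chi_n(t)=c(\alpha)\alpha^n+c(q/\alpha)(q/\alpha)^n,\qquad\text{where }c(\alpha)=\frac{\alpha^2-1}{\alpha^2-q}.
\]
Fix a rational $\beta>\sqrt q$, and let $\Pi$ be the spectral projection of $A$ for the set where $|\alpha|>\beta$. On the range of $\Pi$, put $T=\alpha(A)^2$ and $\xi'=c(\alpha(A))\Pi\xi$. Then
\[
|S(o,2n)|=VT^n\xi'+r_n,\qquad\text{with }\|r_n\|_2=O(n\beta^{2n}).
\]
By the Borel--Cantelli lemma, $\limsup_n|r_n|^{1/2n}\leq\beta$ almost surely.

Suppose that $\gamma>\beta$. Since $|S(o,n+1)|\leq d|S(o,n)|$, we have $\limsup_n|S(o,2n)|^{1/2n}=\gamma$. Hence $\limsup_n|VT^n\xi'|^{1/n}=\gamma^2$. By Theorem \ref{thm:general}(i), outside a thin set the $n$th roots of $|VT^n\xi'|$ and the consecutive ratios of $VT^n\xi'$ tend to $\gamma^2$. Along these times $r_n$ and $r_{n+1}$ are negligible compared with $VT^n\xi'$, so the same two limits hold for $|S(o,2n)|$. As balls increase with the radius, (T2) now gives $|B(o,n)|^{1/n}\to\gamma$. Letting $\beta$ decrease to $\sqrt q$ completes the proof.
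\end{proof}

\end{document}
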